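\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Kaneko-Ohno Conjecture}

\numberwithin{equation}{section}

\begin{document}

\title{On Li's formula for sums of multiple zeta-star values}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

{\footnotesize
\begin{quote}
\noindent {\bf Abstract.} Write $X_0^{\star}(k,n,s)$ for the sum of the multiple zeta-star values with weight $k$, depth $n$ and height $s$. Z. Li settled a conjecture of Kaneko and Ohno on these sums by evaluating a difference of two generating functions in terms of the gamma function. We give a short proof of Li's formula, starting from the definition of multiple zeta-star values. It rests on one telescoping sum and Liouville's theorem, and it quotes no summation or transformation formula for hypergeometric series.

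\noindent{\bf 2020MSC}: 11M32, 33B15, 33C20
\end{quote}
}

\section{Introduction}

To positive integers $k_1,\ldots,k_n$ with $k_1\geqslant 2$ one attaches the multiple zeta-star value
$$\zeta^{\star}(k_1,\ldots,k_n)=\sum_{m_1\geqslant \cdots\geqslant m_n\geqslant 1}\frac{1}{m_1^{k_1}\cdots m_n^{k_n}}.$$
Its weight is $k_1+\cdots+k_n$, its depth is $n$, and its height is the number of $i$ with $k_i\geqslant 2$. Summing over $m_1>\cdots>m_n\geqslant 1$ instead gives the multiple zeta value.

Ohno and Zagier \cite{ohno-zagier} showed that the multiple zeta values of a given weight, depth and height add up to an element of $\mathbb{Q}[\zeta(2),\zeta(3),\zeta(5),\ldots]$. The corresponding sum of zeta-star values, with weight $k$, depth $n$ and height $s$, is written $X_0^{\star}(k,n,s)$. Aoki, Kombu and Ohno \cite{aoki-kombu-ohno} expressed the generating function
$$\Phi_0^{\star}(u,v,t)=\sum_{k\geqslant n+s,\ n\geqslant s\geqslant 1}X_0^{\star}(k,n,s)u^{k-n-s}v^{n-s}t^{2s-2}$$
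through a hypergeometric series ${}_3F_2$ at $1$. A single sum $X_0^{\star}(k,n,s)$ is not expected to reduce to Riemann zeta values in general, but Kaneko and Ohno predicted that certain differences do.

\begin{conj}[\cite{kaneko-ohno}]
If $m,n\geqslant s\geqslant 1$ are integers, then
$$(-1)^mX_0^{\star}(m+n+1,n+1,s)-(-1)^nX_0^{\star}(m+n+1,m+1,s)$$
belongs to $\mathbb{Q}[\zeta(2),\zeta(3),\zeta(5),\ldots]$.
\end{conj}

Kaneko and Ohno settled the case $s=1$, and other proofs of that case are due to Yamazaki \cite{yamazaki} and to Tamang and Sarkar \cite{tamang-sarkar}. Li \cite{li} proved the whole conjecture by evaluating $u\Phi_0^{\star}(-u,v,t)-v\Phi_0^{\star}(-v,u,t)$ in closed form. We know of no other proof for arbitrary height. Li's argument starts from an integral formula of \cite{aoki-kombu-ohno}, which turns the difference into four hypergeometric series. These are handled by two transformation formulas for ${}_3F_2$, a limiting process that produces digamma functions, and several applications of Gauss's summation formula.

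The aim of this note is to prove Li's formula without any of these tools. We keep $u$ and $v$ fixed and replace $t$ by a root $a$ of $(a+u)(a-v)=t^2$. After we add a rational term and multiply by a gamma factor, the difference has period $1$ in $a$, by a telescoping sum. The two generating functions have no poles in the strip $|\Re a|\leqslant 1/2$, so the only poles there are those of the rational term. Liouville's theorem then identifies the periodic function as a sum of two cotangents.

The ingredients are familiar, and our contribution is their application to Li's formula. The use of periodicity and Liouville's theorem follows the proof of Wielandt's characterization of the gamma function (see \cite{remmert}). Finding recurrences for nonterminating series by telescoping is a standard method (see \cite{koornwinder}), and Proposition \ref{Prop:key} is an elementary contiguous relation for ${}_3F_2$ at $1$ (see \cite{ebisu-iwasaki} for the general theory). We claim no novelty for the series in Lemma \ref{Lem:series}. Expressions of this kind were obtained from differential equations in \cite{aoki-kombu-ohno,li-qin}, and direct product expansions like ours occur, for example, in \cite{maesaka-ono}. No result of these papers is used in our proofs.

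Section 2 contains the theorem and its consequences. The telescoping identity is established in Section 3, and the theorem is proved in Section 4.

\section{Statement of the main result}

\subsection{Main theorem}

Following \cite{li}, let $a,b$ be given by
$$a+b=v-u,\qquad ab=-uv-t^2,$$
and put
$$A(u,v,a,b)=\frac{1}{2\pi}\left\{\frac{\cos \pi u}{\sin \pi v}-\frac{\cos \pi v}{\sin \pi u}+\cos\pi(a-b)(\cot\pi u-\cot\pi v)\right\}.$$
This function factors, which leads to the following identity.

\begin{lem}\label{Lem:A}
We have
\begin{multline*}
A(u,v,a,b)\frac{\Gamma(a)\Gamma(1-a)\Gamma(b)\Gamma(1-b)\Gamma(u+a)\Gamma(u+b)}{\Gamma(u)\Gamma(v)}\\
=\pi(\cot\pi a+\cot\pi b)\frac{\Gamma(1-u)\Gamma(1-v)}{\Gamma(1-u-a)\Gamma(1-u-b)}.
\end{multline*}
\end{lem}

\begin{proof}
Since $v-u=a+b$ and $u+v=(u+a)+(u+b)$,
\begin{align*}
&2\pi A(u,v,a,b)\sin\pi u\sin\pi v\\
&\qquad=\sin\pi u\cos\pi u-\sin\pi v\cos\pi v+\cos\pi(a-b)\sin\pi(v-u)\\
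&\qquad=\sin\pi(v-u)\bigl(\cos\pi(a-b)-\cos\pi(u+v)\bigr)\\
&\qquad=2\sin\pi(a+b)\sin\pi(u+a)\sin\pi(u+b).
\end{align*}
Now apply $\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$ at $z=a,b,u,v,u+a,u+b$, and use $\sin\pi(a+b)/(\sin\pi a\sin\pi b)=\cot\pi a+\cot\pi b$.
\end{proof}

Here is Li's formula. It is an identity of functions of $(u,v,t)$ near the origin, or equivalently of their power series.

\begin{thm}[{\cite[Theorem 2.2]{li}}]\label{Thm:main}
We have
\begin{multline}\label{Eq:main}
u\Phi_0^{\star}(-u,v,t)-v\Phi_0^{\star}(-v,u,t)\\
=\frac{u-v}{ab}+A(u,v,a,b)\frac{\Gamma(a)\Gamma(1-a)\Gamma(b)\Gamma(1-b)\Gamma(u+a)\Gamma(u+b)}{\Gamma(u)\Gamma(v)}.
\end{multline}
\end{thm}

By Lemma \ref{Lem:A} and $(u-v)/(ab)=-1/a-1/b$, the theorem is equivalent to
\begin{multline}\label{Eq:cot}
u\Phi_0^{\star}(-u,v,t)-v\Phi_0^{\star}(-v,u,t)+\frac1a+\frac1b\\
=\pi(\cot\pi a+\cot\pi b)\frac{\Gamma(1-u)\Gamma(1-v)}{\Gamma(1-u-a)\Gamma(1-u-b)},
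\end{multline}
and we shall prove it in this form.

\subsection{Some remarks}

With $h(z)=\Gamma(1+z)\Gamma(1-z)=\pi z/\sin\pi z$, we have
\begin{equation}\label{Eq:h}
\pi(\cot\pi a+\cot\pi b)=\frac{a+b}{ab}\cdot\frac{h(a)h(b)}{h(a+b)}.
\end{equation}
Insert this into \eqref{Eq:cot} and use $\log\Gamma(1-z)=\gamma z+\sum_{j\geqslant 2}\zeta(j)z^j/j$. Euler's constant $\gamma$ cancels, and the theorem takes a shape like that of the Ohno-Zagier formula:
\begin{equation}\label{Eq:exp}
u\Phi_0^{\star}(-u,v,t)-v\Phi_0^{\star}(-v,u,t)
=\frac{v-u}{uv+t^2}\Biggl\{1-\exp\Biggl(\sum_{j=2}^{\infty}\frac{\zeta(j)}{j}P_j\Biggr)\Biggr\},
\end{equation}
where
$$P_j=u^j+v^j-(u+a)^j-(u+b)^j+\bigl(1+(-1)^j\bigr)\bigl(a^j+b^j-(a+b)^j\bigr).$$

\begin{cor}[\cite{li}]
The Kaneko-Ohno Conjecture holds.
\end{cor}

\begin{proof}
Substituting $v=u+a+b$ makes $P_j$ a polynomial in $u,a,b$ which is symmetric in $a,b$ and vanishes at $a=0$. Thus $P_j$ is a multiple of $ab=-(uv+t^2)$ in $\mathbb{Z}[u,v,t^2]$. Hence the right-hand side of \eqref{Eq:exp} is a power series whose coefficients are polynomials in Riemann zeta values over $\mathbb{Q}$. On the left-hand side, the coefficient of $u^{m+1-s}v^{n+1-s}t^{2s-2}$ is $(-1)^s$ times the difference in the conjecture.
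\end{proof}

\section{A result about a hypergeometric series}

Let $(z)_n=z(z+1)\cdots(z+n-1)$, with $(z)_0=1$. For complex numbers $w,x,y$ with $x,y\notin\{0,-1,-2,\ldots\}$, consider the series
$$S(w;x,y)=\sum_{n=1}^{\infty}T_n,\qquad T_n=\frac{(n-1)!\,(w)_n}{(x)_n(y)_n},$$
which is symmetric in $x$ and $y$. By Euler's limit formula, $(z)_n/((n-1)!\,n^z)$ tends to $1/\Gamma(z)$ locally uniformly in $z$. Therefore
\begin{equation}\label{Eq:size}
T_n=O\bigl(n^{\Re(w-x-y)}\bigr)
\end{equation}
locally uniformly in $w,x,y$, and $S(w;x,y)$ is holomorphic where $\Re(x+y-w)>1$.

\begin{prop}\label{Prop:key}
If $\Re(x+y-w)>0$ and $x,y\notin\{0,-1,-2,\ldots\}$, then
$$(w-x)\left(S(w;1+x,y)-\frac1x\right)=(w-y)\left(S(w;x,1+y)-\frac1y\right).$$
\end{prop}

\begin{proof}
The $n$-th terms of $S(w;1+x,y)$ and $S(w;x,1+y)$ are $xT_n/(n+x)$ and $yT_n/(n+y)$. By partial fractions,
\begin{align*}
\left(\frac{x(w-x)}{n+x}-\frac{y(w-y)}{n+y}\right)T_n
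&=(y-x)\left(1-\frac{n(n+w)}{(n+x)(n+y)}\right)T_n\\
&=(y-x)(T_n-T_{n+1}).
\end{align*}
Sum over $n\geqslant 1$. Since $T_1=w/(xy)$, and $T_n\to 0$ by \eqref{Eq:size}, the result is
$$(w-x)S(w;1+x,y)-(w-y)S(w;x,1+y)=\frac{w(y-x)}{xy}=\frac{w-x}{x}-\frac{w-y}{y},$$
as required.
\end{proof}

\section{Proof of the main theorem}

We begin by writing the two generating functions in terms of $S$.

\begin{lem}\label{Lem:series}
For $|u|,|v|,|t|<1/4$, the series $\Phi_0^{\star}(u,v,t)$ converges absolutely, and
$$u\Phi_0^{\star}(-u,v,t)=S(u;1-a,1-b),\qquad v\Phi_0^{\star}(-v,u,t)=S(v;1+a,1+b).$$
\end{lem}

\begin{proof}
In $\Phi_0^{\star}(u,v,t)$, the value $\zeta^{\star}(k_1,\ldots,k_r)$ is multiplied by $u^{k_1-2}$ and by one more factor for each $i\geqslant 2$, namely $v$ if $k_i=1$ and $t^2u^{k_i-2}$ otherwise. Fix $m_1\geqslant\cdots\geqslant m_r$ and sum over the $k_i$ first. The sum over $k_1$ gives $1/(m_1(m_1-u))$. For $i\geqslant 2$, the sum over $k_i$ gives $c(m_i)$, where
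$$c(m)=\frac{v}{m}+\frac{t^2}{m(m-u)}=1-\frac{(m-\alpha)(m-\beta)}{m(m-u)},$$
with $\alpha+\beta=u+v$ and $\alpha\beta=uv-t^2$. When $m_1=n$, each of $1,\ldots,n$ may occur any number of times among $m_2,\ldots,m_r$. Hence
\begin{equation}\label{Eq:series}
\Phi_0^{\star}(u,v,t)=\sum_{n=1}^{\infty}\frac{1}{n(n-u)}\prod_{m=1}^{n}\frac{1}{1-c(m)}
=\sum_{n=1}^{\infty}\frac{(n-1)!\,(1-u)_{n-1}}{(1-\alpha)_n(1-\beta)_n}.
\end{equation}
For $0\leqslant u,v,t<1/4$, all terms are nonnegative, $c(m)<1$, and the last series has terms $O(n^{v-2})$ by Euler's limit formula. This proves absolute convergence, and so justifies the rearrangement for complex $u,v,t$ too.

Replacing $(u,v)$ by $(-u,v)$ in \eqref{Eq:series} turns $\alpha,\beta$ into $a,b$, and replacing it by $(-v,u)$ turns them into $-a,-b$. Both formulas now follow from $w(1+w)_{n-1}=(w)_n$.
\end{proof}

Fix real numbers $u,v$ with $0<u,v<1/4$. We now regard $a$ as a free complex variable, with $b=v-u-a$, and set
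\begin{align*}
D(a)&=S(u;1-a,1-b)-S(v;1+a,1+b)+\frac1a+\frac1b,\\
G(a)&=\frac{\Gamma(1-u-a)\Gamma(1-u-b)}{\Gamma(1-u)\Gamma(1-v)}.
\end{align*}
For the two series in $D(a)$, the quantity $x+y-w$ equals $2-v$ and $2-u$, whatever $a$ is. So $D$ is holomorphic outside the discrete set of points where $a$ or $b$ is an integer.

\begin{lem}\label{Lem:period}
The function $G(a)D(a)$ has period $1$.
\end{lem}

\begin{proof}
Apply Proposition \ref{Prop:key} with $(w,x,y)=(u,-a,1-b)$ and with $(w,x,y)=(v,b,1+a)$, for which $x+y-w$ is $1-v>0$ and $1-u>0$. In both cases $w-x=u+a$ and $w-y=u+b-1$, so
\begin{align*}
(u+a)\left(S(u;1-a,1-b)+\frac1a\right)&=(u+b-1)\left(S(u;-a,2-b)+\frac{1}{b-1}\right),\\
(u+a)\left(S(v;1+a,1+b)-\frac1b\right)&=(u+b-1)\left(S(v;2+a,b)-\frac{1}{a+1}\right).
\end{align*}
The shift $a\mapsto a+1$ sends $b$ to $b-1$. Subtracting the second line from the first therefore gives
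$$(u+a)D(a)=(u+b-1)D(a+1).$$
On the other hand, $\Gamma(z+1)=z\Gamma(z)$ gives $(u+b-1)G(a)=(u+a)G(a+1)$. Multiplying these two relations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
By Lemma \ref{Lem:period}, the function
$$E(a)=G(a)D(a)-\pi\cot\pi a-\pi\cot\pi b$$
has period $1$. We examine it on the strip $|\Re a|\leqslant 1/2$. There $|\Re b|<3/4$, and each of the numbers
$$1\pm a,\qquad 1\pm b,\qquad 1-u-a,\qquad 1-u-b=1-v+a$$
has real part between $1/4$ and $7/4$. Hence $G$ and the two series in $D$ are holomorphic on the strip. The only possible singularities of $E$ on the strip are thus at $a=0$ and at $b=0$. Since $G=1$ at both points, the functions $G(a)/a-\pi\cot\pi a$ and $G(a)/b-\pi\cot\pi b$ have only removable singularities there. By periodicity, $E$ extends to an entire function.

Now let $|\Im a|\to\infty$ in the strip. For each of the two series $S(w;x,y)$ in $D$, we have $w>0$ and $\Re x,\Re y>0$. The inequalities $|x+j|\geqslant \Re x+j$ and $|y+j|\geqslant\Re y+j$ for $j\geqslant 1$ give, term by term,
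$$|xy\,S(w;x,y)|\leqslant (\Re x)(\Re y)\,S(w;\Re x,\Re y).$$
The right-hand side is a continuous function of $\Re a\in[-1/2,1/2]$, so it is bounded. It follows that $D(a)\to 0$. The factor $G$ is bounded because $|\Gamma(z)|\leqslant\Gamma(\Re z)$ for $\Re z>0$. Finally, $\cot\pi z\to\mp i$ as $\Im z\to\pm\infty$, and $\Im b=-\Im a$, so $\cot\pi a+\cot\pi b\to 0$. Thus $E(a)\to 0$, uniformly in $\Re a$.

The entire function $E$ is therefore bounded on the strip, and hence on $\mathbb{C}$. By Liouville's theorem it is constant, and the constant is $0$. That is,
$$D(a)=\frac{\pi(\cot\pi a+\cot\pi b)}{G(a)}.$$
By Lemma \ref{Lem:series}, this is \eqref{Eq:cot} for real $u,v,t\in(0,1/4)$.

After multiplication by $ab$, both sides of \eqref{Eq:cot} are holomorphic in $(u,v,t)$ near the origin; for the right-hand side this follows from \eqref{Eq:h} and the symmetry in $a,b$. The identity theorem extends \eqref{Eq:cot} to complex $u,v,t$ near the origin, and Lemma \ref{Lem:A} converts it into \eqref{Eq:main}.
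\end{proof}

\end{document}
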